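\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\K}{\mathcal{K}}
\newcommand{\mon}{\mathbb{M}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\E}{\varepsilon}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\lek}{\prec_{\K}}
\newcommand{\univ}{<_{u}}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dc}{dc}
\DeclareMathOperator{\LS}{LS}
\DeclareMathOperator{\EM}{EM}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\title[Limit models: the superstable case]{Limit Models in Metric Abstract Elementary Classes: the superstable case}
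\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In a metric abstract elementary class with amalgamation and continuity of types, superstability in one density character $\mu$ implies uniqueness of limit models in $\mu$. We assume no categoricity, tameness or symmetry: symmetry is shown to follow from superstability. This is new for discrete abstract elementary classes as well. We also treat strictly stable classes, derive superstability from categoricity in any $\lambda>\mu$, and show by examples that our continuity hypotheses cannot be dropped.
\end{abstract}

\maketitle

\section{Preliminaries -- What does uniqueness of limit models require?}

Limit models entered non-elementary model theory with Kolman and Shelah~\cite{KoSh}, as a replacement for saturated models. A $(\mu,\delta)$-limit over $M$ is obtained from $M$ by taking $\delta$ successive universal extensions of size $\mu$. Its isomorphism type over $M$ depends only on $\cf(\delta)$. The uniqueness problem, which goes back to Shelah and Villaveces~\cite{ShVi}, asks whether superstability makes it independent of $\delta$ altogether, as it does in first order logic.

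For abstract elementary classes (AECs), the positive answers so far have needed a further hypothesis. Grossberg, VanDieren and Villaveces~\cite{GrVaVi} assumed that there are no Vaughtian pairs, and conjectured that this could be eliminated or weakened. VanDieren~\cite{Va} isolated a symmetry property of non-splitting which suffices. Symmetry was then derived from superstability together with tameness~\cite{VaVas}, and from categoricity~\cite{Vas2}. Whether it follows from superstability alone was left open; see the introduction of~\cite{Vas1}. In strictly stable classes, Boney and VanDieren~\cite{BoVa}, Beard and Mazari-Armida~\cite{BeMa} and, most generally, Beard~\cite{Be} proved that long limit models are isomorphic. Each of these theorems assumes a form of symmetry.

For metric abstract elementary classes (MAECs), introduced by Hirvonen and Hyttinen~\cite{HiHy}, the closest earlier result is the main theorem of Villaveces and Zambrano~\cite{ViZa}. In a class with a monster model and continuity of types, they prove uniqueness of limit models of density character $\mu$ from two hypotheses: superstability and categoricity in $\mu^+$.

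We show that either of these hypotheses suffices alone. Our main result, Theorem~\ref{main}, is that \emph{$\mu$-superstability implies uniqueness of limit models of density character $\mu$}. Its hypotheses concern only models of density character $\mu$. For the discrete metric it settles the conjecture of~\cite{GrVaVi}, and its proof shows that \emph{$\mu$-superstability implies $\mu$-symmetry} (Corollary~\ref{discrete}). The theorem also covers strictly stable classes, where it removes the symmetry hypothesis from the theorem of Boney and VanDieren. Next, Theorem~\ref{categorical} shows that categoricity of an MAEC in \emph{any} $\lambda>\mu$ implies $\mu$-superstability, and so uniqueness; the discrete case of this is known~\cite{ShVi,BGVV,Vas2}. Finally, Section~\ref{examples} shows that uniqueness can fail if local character is missing at a single cofinality, or if continuity of types is dropped. We do not prove the converse implication, from uniqueness to superstability; for results under tameness see~\cite{BeMa}.

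As in~\cite{ShVi,GrVaVi,ViZa} and in~\cite[II.4.8]{Sh09}, we build an array of models whose union is a limit model in two ways. The columns of the array are towers. The new step is the proof of symmetry, for which we run a chain of towers for $\mu^+$ steps. Along the bottom row we place a sequence witnessing the order property. We apply local character along \emph{diagonals} of the array and use Fodor's lemma. The array then supplies an element which behaves both like an early and like a very late term of the sequence, and this is a contradiction. With symmetry available, a second chain of towers gives uniqueness directly, with no use of reduced towers.

\section{Basic facts and conventions on Metric AECs}

An MAEC is a class $\K$ of complete metric $L$-structures with a partial order $\lek$ which satisfies the AEC axioms, with two changes. The union of a chain is replaced by its completion, and cardinality is replaced by density character $\dc$; see~\cite[Section 2]{ViZa}. We take $\LS(\K)\ge |L|+\aleph_0$. An AEC is an MAEC whose metrics are discrete. Fix $\K$ and a cardinal $\mu\ge\LS(\K)$.

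\begin{assumption}[Monster model]\label{monster}
We are given $\mon\in\K$ with $\dc(\mon)>\mu$ such that every member of $\K$ of density character $\mu$ has a $\K$-embedding into $\mon$, and every isomorphism between $\lek$-substructures of $\mon$ of density character $\mu$ extends to an automorphism of $\mon$.
\end{assumption}

This holds in the setting of~\cite{ViZa}, where $\K$ has amalgamation (AP), joint embedding (JEP) and arbitrarily large models. It also holds in the local setting of~\cite{GrVaVi,BoVa,Vas1}, where a $\mu$-stable AEC has AP, JEP and no maximal models in $\mu$. There one takes for $\mon$ the union of a continuous chain of $\mu^+$ universal extensions.

From now on a \emph{model} is a $\lek$-substructure of $\mon$ of density character $\mu$. By coherence, inclusion between models implies $\lek$. Every subset of $\mon$ of density character at most $\mu$ lies in a model. The closure of the union of an increasing chain of at most $\mu$ models is a model. An \emph{embedding} of a model is the restriction to it of an automorphism of $\mon$. The union of an increasing chain of at most $\mu$ embeddings extends by continuity to an isomorphism of models, hence to an automorphism of $\mon$.

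\begin{definition}[Galois types and their distance]
For a model $M$ and a finite tuple $\bar a$, the type $\tp(\bar a/M)$ is the orbit of $\bar a$ under the group $\Aut(\mon/M)$ of automorphisms fixing $M$ pointwise. We write $S(M)$ for the set of types of single elements. With the maximum metric on tuples, put
\[
d(\tp(\bar a/M),\tp(\bar b/M))=d_M(\bar a,\bar b)=\inf\{d(g\bar a,\bar b):g\in\Aut(\mon/M)\}.
\]
The class is \emph{$\mu$-stable} if $\dc(S(M))\le\mu$ for every model $M$.
\end{definition}

If $M\subseteq N$ and $c\in N$, then clearly
\begin{equation}\label{mono}
d_M(a,b)\le d_M(ac,bc)\le d_N(a,b).
\end{equation}

\begin{assumption}[Continuity of types, CTP]\label{ctp}
Types of finite tuples at distance $0$ are equal.
\end{assumption}

CTP is a standing assumption in~\cite{ViZa} and is automatic for AECs. We need it only for tuples of length at most $2$. Both assumptions are in force until the end of Section~\ref{uniqueness}. Note that $S(M)$ is complete: if $d(p_n,p_{n+1})<2^{-n}$, we may choose realizations $a_n$ of $p_n$ with $d(a_n,a_{n+1})<2^{-n}$, and these converge in $\mon$.

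\section{Limits, Splitting and Invariant Types}

This section collects the tools of the construction. The first subsection is standard. In the second we replace approximate independence by exact invariance, at the price of moving types slightly.

\subsection{Universal chains and limit models}

\begin{definition}
A model $N\supseteq M$ is \emph{universal over $M$}, written $M\univ N$, if every model can be mapped into $N$ by an element of $\Aut(\mon/M)$. A \emph{universal chain} is a sequence of models $(M_i)_{i<\delta}$, where $\delta<\mu^+$ is a limit ordinal and $M_i\univ M_j$ for $i<j$. Its \emph{top} $M_\delta=\overline{\bigcup_{i<\delta}M_i}$ is called a \emph{$(\mu,\delta)$-limit over $M_0$}.
\end{definition}

If $M'\subseteq M\univ N\subseteq N'$, then $M'\univ N'$. A universal chain can be made continuous by shrinking its terms at limit indices, so these are the usual limit models. The next lemma is the metric form of~\cite[2.9]{GrVa}; compare~\cite[Section 3.1]{ViZa}. Its proof does not use CTP.

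\begin{lemma}\label{criterion}
Let $(M_i)_{i\le\mu}$ be an increasing chain of models such that each $M_{i+1}$ realizes a dense subset of $S(M_i)$. Then $M_0\univ M_\mu$.
\end{lemma}

\begin{proof}
Let $P$ be a model. List as $(a_i,\E_i)_{i<\mu}$ all pairs consisting of a point of a fixed dense subset of $P$ of size $\mu$ and a positive rational. We build increasing embeddings $f_i$ of $M_i$, starting with the identity. At a limit stage, extend the union to an automorphism and restrict it. Given $f_i$, extend it to an automorphism $g$. Choose $c\in M_{i+1}$ and $h\in\Aut(\mon/M_i)$ with $d(hc,g^{-1}a_i)<\E_i$, and let $f_{i+1}$ be the restriction of $gh$. In the end every $a_i$ has distance $0$ from the closed set $f_\mu M_\mu$. Hence $P\subseteq f_\mu M_\mu$.
\end{proof}

So in a $\mu$-stable class there are limit models of every length over every model.

\begin{fact}[Back and forth, {\cite[1.3.6]{ShVi}}]\label{baf}
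Let $(M_i)_{i<\delta}$ and $(N_j)_{j<\gamma}$ be universal chains with $\cf(\delta)=\cf(\gamma)$. There is an automorphism $f$ with $fM_\delta=N_\gamma$ such that each $N_j$, $j<\gamma$, lies in some $fM_i$, $i<\delta$. If $M_0=N_0$, then $f$ can be chosen to fix $M_0$ pointwise.
\end{fact}

The usual proof applies unchanged. In $\cf(\delta)$ steps one builds isomorphisms between models contained in terms of the two chains, and uses universality to enlarge the domain and the range alternately.

\subsection{Splitting and invariant types}

\begin{definition}[$\E$-splitting, \cite{ViZa1}]
Let $M\subseteq N$ be models and $\E>0$. The type $\tp(a/N)$ \emph{$\E$-splits over $M$} if there are models $N_1,N_2$ between $M$ and $N$, and $h\in\Aut(\mon/M)$, with $hN_1=N_2$ and $d_{N_2}(a,ha)\ge\E$. It \emph{splits} over $M$ if it $\E$-splits for some $\E>0$.
\end{definition}

Non-$\E$-splitting persists when $M$ is enlarged inside $N$. Suppose that $\tp(a/N)$ does not $\E$-split over $M$, that $P\supseteq M$ is a model, and that $f,g\in\Aut(\mon/M)$ both map $P$ into $N$. Taking $h=gf^{-1}$ in the definition gives
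\begin{equation}\label{ns}
d_P(f^{-1}a,g^{-1}a)<\E.
\end{equation}

\begin{definition}[Superstability]\label{ss}
An infinite regular cardinal $\theta\le\mu$ is \emph{local} if for every universal chain $(M_i)_{i<\delta}$ with $\cf(\delta)=\theta$, every $p\in S(M_\delta)$ and every $\E>0$, there is $i<\delta$ such that $p$ does not $\E$-split over $M_i$. The class is \emph{$\mu$-superstable} if it is $\mu$-stable and every infinite regular $\theta\le\mu$ is local.
\end{definition}

For AECs this is the usual notion of $\mu$-superstability.

\begin{remark}\label{compare}
The superstability assumption of~\cite[Section 4]{ViZa} makes every infinite regular $\theta\le\mu$ local, by its third clause and the remark that follows it there. Moreover, $\mu$-stability holds as soon as one limit model exists. Indeed, suppose $M_0\univ M_1\univ M_2$. Then $M_2$ realizes all of $S(M_1)$, so $\dc(S(M_1))\le\mu$, and every model embeds into $M_1$.
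\end{remark}

\begin{definition}[Invariant types]
An \emph{$M$-invariant type} $\p$ assigns to every model $N$ a type $\p|N\in S(N)$, compatibly with restriction, so that $g(\p|N)=\p|gN$ for all $g\in\Aut(\mon/M)$.
\end{definition}

It is enough to specify $\p|N$ for $N\supseteq M$. For any automorphism $g$, the rule $(g\p)|gN=g(\p|N)$ defines a $gM$-invariant type $g\p$, which depends only on the restriction of $g$ to $M$.

\begin{remark}\label{exact}
If $B\univ M$ and $\tp(a/M)$ does not split over $B$, then it extends to a $B$-invariant type. For $N\supseteq B$ put $\p|N=\tp(f^{-1}a/N)$, where $f\in\Aut(\mon/B)$ maps $N$ into $M$. By~\eqref{ns} and CTP the choice of $f$ is immaterial.
\end{remark}

Assume for the rest of this section that $\K$ is $\mu$-stable. If $M\univ M^*$ and $\p,\q$ are $M$-invariant, then $d(\p|N,\q|N)\le d(\p|M^*,\q|M^*)$ for every $N$, as we see by moving $N$ into $M^*$. So for each model $M$ we may fix a set $D(M)$ of at most $\mu$ many $M$-invariant types with the following property: for every $M$-invariant $\p$ and every $\E>0$, some $\q\in D(M)$ satisfies $d(\p|N,\q|N)<\E$ for all $N$.

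\begin{lemma}[Density of invariant types]\label{density}
Let $(M_i)_{i<\delta}$ be a universal chain with $\cf(\delta)$ local, and let $a\in\mon$ and $\E>0$. For every large enough $j<\delta$ there is $\p\in D(M_j)$ with $d(\tp(a/M_\delta),\p|M_\delta)<\E$.
\end{lemma}

\begin{proof}
Choose $i$ such that $\tp(a/M_\delta)$ does not $\E/2$-split over $M_i$. Choose a $(\mu,\delta)$-limit $M'$ over $M_i$ inside $M_{i+1}$. Since $\cf(\delta)$ is local, there are models $M_i\subseteq B_0\subseteq B_1\subseteq\cdots$ such that $B_n\univ M'$ and $\tp(a/M')$ does not $2^{-n}$-split over $B_n$.

Given a model $N\supseteq M'$, choose $f_n\in\Aut(\mon/B_n)$ mapping $N$ into $M'$, and put $p_n=\tp(f_n^{-1}a/N)$. By~\eqref{ns} we have $d(p_n,p_m)<2^{-n}$ for $m\ge n$, even if $p_m$ comes from a different choice of maps. Thus the $p_n$ converge to a type $\p|N$ which does not depend on the choices. The maps $f_n$ also serve for every model between $M'$ and $N$. For $g\in\Aut(\mon/M')$, the maps $f_ng^{-1}$ serve for $gN$. Hence $\p$ is an $M'$-invariant type.

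Now take $N=M_\delta$ and apply~\eqref{ns} over $M_i$ to $f_n$ and the identity. We get $d(p_n,\tp(a/M_\delta))<\E/2$, so $d(\p|M_\delta,\tp(a/M_\delta))\le\E/2$. For $j>i$ the type $\p$ is $M_j$-invariant, and we replace it by a member of $D(M_j)$ at distance less than $\E/2$.
\end{proof}

\begin{definition}
\emph{Invariant types are continuous} if, for every universal chain $(M_i)_{i<\delta}$ and every $M_0$-invariant $\p$, an element which realizes $\p|M_i$ for all $i<\delta$ realizes $\p|M_\delta$.
\end{definition}

\begin{lemma}\label{continuity}
Invariant types are continuous in each of the following cases.
\begin{enumerate}
\item $\K$ is $\mu$-superstable.
\item Non-splitting is continuous, as assumed in~\cite{BoVa}: for every universal chain $(M_i)_{i<\delta}$, if no $\tp(a/M_i)$ with $i<\delta$ splits over $M_0$, then $\tp(a/M_\delta)$ does not split over $M_0$.
\end{enumerate}
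\end{lemma}

\begin{proof}
Let $\p$ be $M_0$-invariant, let $a$ realize $\p|M_i$ for all $i<\delta$, and let $\E>0$. By invariance no $\p|M_i$ splits over $M_0$. So in both cases there is $i<\delta$ such that $\tp(a/M_\delta)$ does not $\E$-split over $M_i$. Let $f\in\Aut(\mon/M_i)$ map $M_\delta$ into $M_{i+1}$. Then $f^{-1}a$ realizes $\p|M_\delta$, and $d_{M_\delta}(a,f^{-1}a)<\E$ by~\eqref{ns}. As $\E$ was arbitrary, CTP finishes the proof.
\end{proof}

\section{Towers: the proof of symmetry}

We first set up towers and long chains of them. We then use such a chain to prove symmetry, and use symmetry to obtain a stronger extension property for towers. The whole section takes place under the following assumption, which holds in every $\mu$-superstable class.

\begin{assumption}\label{working}
$\K$ is $\mu$-stable, invariant types are continuous, and some regular cardinal $\sigma\le\mu$ is local.
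\end{assumption}

\subsection{Towers and full arrays}

Fix a limit ordinal $\gamma<\mu^+$. Order $\gamma\times\mu^+$ lexicographically and identify $i<\gamma$ with $(i,0)$. An \emph{index set} is a subset $I$ of $\gamma\times\mu^+$ of size at most $\mu$ which contains every $i<\gamma$. It is well ordered and has no last element. We write $t^+$ for the successor of $t$ in $I$. Our towers are a variant of those of~\cite{ShVi}, with invariant types in place of non-splitting bases.

\begin{definition}[Towers]
A \emph{tower} is a sequence $T=(M_t,e_t,\p_t)_{t\in I}$, where $I$ is an index set, the $M_t$ form an increasing chain of models, $\p_t$ is $M_t$-invariant, and $e_t\in M_{t^+}$ realizes $\p_t|M_t$. Put $U(T)=\overline{\bigcup_{t\in I}M_t}$.

The tower is \emph{roomy} if each $M_t$ is universal over some model which contains $M_s\cup\{e_s\}$ for all $s<t$. We write $T<T'$ if $I\subseteq I'$ and for all $t\in I$ we have $M_t\univ M'_t$, $e'_t=e_t$ and $\p'_t=\p_t$.
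\end{definition}

The \emph{union} of an increasing chain $(T^\alpha)_{\alpha<\delta}$ of towers, for limit $\delta<\mu^+$, has index set $\bigcup_\alpha I^\alpha$ and models $M_t=\overline{\bigcup_\alpha M^\alpha_t}$, where $\alpha$ ranges over the stages with $t\in I^\alpha$. By continuity of invariant types, $e_t$ realizes $\p_t|M_t$. So the union is a tower, and it lies above every $T^\alpha$.

\begin{lemma}[Extension]\label{extension}
For every tower $T$ there is a roomy tower $T'>T$ with the same index set.
\end{lemma}

\begin{proof}
By induction on $t\in I$ we define increasing embeddings $f_t$ of $M_t$ and models $P_t$ such that
\begin{enumerate}
\item[(a)] $P_t$ is universal over a model containing $f_tM_t$ and all $P_s$, $s<t$;
\item[(b)] $f_{t^+}(e_t)$ realizes $(f_t\p_t)|P_t$.
\end{enumerate}
Once $f_t$ is known, stability provides $P_t$. The first embedding is the identity. At a limit index we extend the union of the earlier embeddings to an automorphism and restrict it to $M_t$. For the successor step, extend $f_t$ to an automorphism $g$, and let $e'$ realize $(g\p_t)|P_t$. Both $ge_t$ and $e'$ realize $(g\p_t)|gM_t$, so some $h\in\Aut(\mon/gM_t)$ sends $ge_t$ to $e'$. Let $f_{t^+}$ be the restriction of $hg$.

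Finally, let $f$ be an automorphism extending all $f_t$, and put $M'_t=f^{-1}P_t$.
\end{proof}

\begin{lemma}[Insertion]\label{insertion}
Let $T$ be a tower, $i<\gamma$, and $\q$ an $M_i$-invariant type. There is a roomy $T'>T$ with an index $t$ such that $i<t<i+1$ and $\p'_t=\q$.
\end{lemma}

\begin{proof}
Take a roomy $T^*>T$, and let $N\univ M^*_{i+1}$ witness roominess at $i+1$. Add an index $t\in\{i\}\times\mu^+$ above all existing indices in that set. Attach to $t$ the model $N$, the type $\q$, and a realization of $\q|N$ in $M^*_{i+1}$. The result is a tower above $T$. Apply Lemma~\ref{extension} to it.
\end{proof}

\begin{definition}[Full arrays]\label{array}
An \emph{array over $M$} is an increasing chain of towers $(T^\alpha)_{\alpha<\mu^+}$ which takes unions at limits, is roomy at successors, and has $M^0_t=M$ for all $t\in I^0$. Write $U^\alpha=U(T^\alpha)$. A \emph{task of stage $\alpha$} is a triple $(i,\alpha,\q)$ with $i<\gamma$ and $\q\in D(M_i^\alpha)$. The array is \emph{full} if for every task $(i,\alpha,\q)$ some $T^\beta$ has an index $t$ with $i<t<i+1$ and $\p_t=\q$. We then call $e_t$ a \emph{witness} for the task.
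\end{definition}

Full arrays exist over every $M$. Start with the constant tower, in which $e_t$ is a fixed $m\in M$ and $\p_t|N=\tp(m/N)$. Each stage has at most $\mu$ tasks. So by the usual bookkeeping, every task of stage $\alpha$ can be treated by Lemma~\ref{insertion} at some step from $T^\beta$ to $T^{\beta+1}$ with $\beta\ge\alpha$. At idle steps use Lemma~\ref{extension}.

In an array, the chain $(U^\alpha)_{\alpha<\mu^+}$ is increasing and continuous, and $M_i^\alpha\univ M_j^\beta$ whenever $i\le j$ and $\alpha<\beta$. A witness $c$ for $(i,\alpha,\q)$ belongs to $M_{i+1}^\beta$ from the stage $\beta$ at which it appears, and
\begin{equation}\label{witness}
c\text{ realizes }\q|M_i^\zeta\text{ for \emph{every} }\zeta<\mu^+.
\end{equation}

\subsection{Symmetry}

\begin{theorem}[Symmetry]\label{symmetry}
Let $\p,\q$ be $M$-invariant types and let $N,N'\supseteq M$ be models. Suppose that
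\begin{enumerate}
\item[(i)] $b\in N$ realizes $\q|M$, and $a$ realizes $\p|N$;
\item[(ii)] $a'\in N'$ realizes $\p|M$, and $b'$ realizes $\q|N'$.
\end{enumerate}
Then $\tp(ab/M)=\tp(a'b'/M)$.
\end{theorem}

\begin{proof}
All pairs as in (i) have the same type $r$ over $M$, whatever $N$ is. Indeed, given two such pairs, an automorphism over $M$ makes their second coordinates equal. We may then compare both first coordinates with a realization of $\p$ over a common extension of the two models. Likewise all pairs as in (ii) have the same type $r'$. Fix $\E>0$. By CTP it suffices to show that $d(r,r')<4\E$.

Take a full array over $M$ with $\gamma=\sigma$. For $\alpha<\mu^+$ choose $a_\alpha,b_\alpha\in M_0^{\alpha+1}$ realizing $\p|M_0^\alpha$ and $\q|M_0^\alpha$ respectively. Then
\begin{equation}\label{order}
\tp(a_\delta b_\beta/M)=r\quad\text{and}\quad\tp(a_\delta b_\zeta/M)=r'\qquad\text{for }\beta<\delta<\zeta.
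\end{equation}

Let $\delta<\mu^+$ have cofinality $\sigma$, and let $(\alpha_i)_{i<\sigma}$ be strictly increasing and cofinal in $\delta$. The diagonal $(M_i^{\alpha_i})_{i<\sigma}$ is a universal chain with top $U^\delta$. By Lemma~\ref{density} there are $i<\sigma$, $\alpha<\delta$ and $\p^*,\q^*\in D(M_i^\alpha)$ such that
\begin{equation}\label{approx}
d(\tp(a_\delta/U^\delta),\p^*|U^\delta)<\E,\qquad d(\tp(b_\delta/U^\delta),\q^*|U^\delta)<\E.
\end{equation}
By Fodor's lemma, $\alpha$ is constant on a stationary set of such $\delta$. At most $\mu$ possibilities then remain for $(i,\p^*,\q^*)$. So there is a stationary set $S$ such that~\eqref{approx} holds for all $\delta\in S$ with the same $i,\alpha,\p^*,\q^*$.

Put $B=M_i^\alpha$, and let $c$ be a witness for the task $(i,\alpha,\q^*)$. Choose $\beta<\delta<\zeta$ in $S$ with $c\in U^\beta$. We compare $\tp(a_\delta c/M)$ first with $r'$ and then with $r$.

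By~\eqref{witness}, and by~\eqref{approx} at $\zeta$, we have $d_{M_i^\zeta}(c,b_\zeta)<\E$. As $a_\delta\in M_i^\zeta$, inequality~\eqref{mono} gives
\begin{equation}\label{late}
d_M(a_\delta c,a_\delta b_\zeta)<\E.
\end{equation}

By~\eqref{witness}, and by~\eqref{approx} at $\beta$, we have $d_B(c,b_\beta)<\E$. Choose $h\in\Aut(\mon/B)$ with $d(hc,b_\beta)<\E$. Let $a^*$ realize $\p^*$ over a model containing $U^\delta\cup hU^\delta$. Since $\p^*$ is $B$-invariant, both $a^*$ and $ha^*$ realize $\p^*|hU^\delta$. Hence the pairs $(a^*,c)$, $(ha^*,hc)$ and $(a^*,hc)$ have the same type over $M$, and so $d_M(a^*c,a^*b_\beta)<\E$. Also $d_{U^\delta}(a_\delta,a^*)<\E$ by~\eqref{approx} at $\delta$, and $c,b_\beta\in U^\delta$. Using~\eqref{mono} twice, we obtain
\begin{equation}\label{early}
\begin{split}
d_M(a_\delta c,a_\delta b_\beta)&\le d_M(a_\delta c,a^*c)+d_M(a^*c,a^*b_\beta)\\
&\qquad+d_M(a^*b_\beta,a_\delta b_\beta)<3\E.
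\end{split}
\end{equation}
Now~\eqref{order}, \eqref{late} and~\eqref{early} give $d(r,r')<4\E$.
\end{proof}

Here is what the theorem says in the usual language of AECs.

\begin{corollary}\label{discrete}
Every $\mu$-superstable AEC has $\mu$-symmetry in the sense of~\cite{Va}. That is, suppose that $B\univ M\univ N$, that $a\in N$, that $\tp(a/M)$ does not split over $B$, and that $\tp(b/N)$ does not split over $M$. Then there is a limit model $M^b$ over $M$, containing $b$, such that $\tp(a/M^b)$ does not split over $B$.
\end{corollary}

\begin{proof}
By Remark~\ref{exact}, $\tp(a/M)$ extends to a $B$-invariant type $\p$, and $\tp(b/N)$ extends to an $M$-invariant type. Let $P$ be a limit model over $M$ containing $b$, and let $a^*$ realize $\p|P$. By Theorem~\ref{symmetry}, some $h\in\Aut(\mon/M)$ sends $(a^*,b)$ to $(a,b)$. Put $M^b=hP$.
\end{proof}

\subsection{Absorbing a type into a tower}

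Symmetry lets us realize a type over the whole of a tower at one level of an extension. A similar construction appears in VanDieren's proof that reduced towers are continuous~\cite{Va}.

\begin{lemma}[Absorption]\label{absorption}
Let $T$ be a roomy tower, $s\in I$, and $\q$ an $M_s$-invariant type. There is a roomy $T'>T$ such that $M'_s$ realizes $\q|U(T)$.
\end{lemma}

\begin{proof}
Fix a realization $b$ of $\q|U(T)$. Run the construction of Lemma~\ref{extension} until $f_s$ has been defined. Put $\q'=f_s\q$, and let $b'$ be the image of $b$ under some automorphism extending $f_s$. Choose $P_s$ so that it contains $b'$. For $t\ge s$ we add a requirement to (a) and (b):
\begin{enumerate}
\item[(c)] $f_t$ extends to an automorphism sending $b$ to $b'$.
\end{enumerate}
Every automorphism extending $f_s$ sends $\q$ to $\q'$. So (c) implies that $b'$ realizes $\q'|f_tM_t$.

For the successor step, let $g$ be as in (c), and let $e'$ realize $(g\p_t)|P_t$. The types $g\p_t$ and $\q'$ are $gM_t$-invariant. Over $gM_t$, the pair $(e',b')$ satisfies (i) of Theorem~\ref{symmetry} with $N=P_t$, and the pair $(ge_t,b')$ satisfies (ii) with $N'=gM_{t^+}$. Hence some $h\in\Aut(\mon/gM_t)$ sends $ge_t$ to $e'$ and fixes $b'$. Let $f_{t^+}$ be the restriction of $hg$.

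At a limit index $t>s$, let $g$ be an automorphism extending the earlier embeddings. Since $T$ is roomy, $(gM_v)_{s\le v<t}$ is a universal chain. Let $N$ be its top. By continuity $b'$ realizes $\q'|N$, and so does $gb$. After composing $g$ with an element of $\Aut(\mon/N)$, we may assume $gb=b'$. Let $f_t$ be the restriction of $g$.

The same argument at the end of $I$ gives an automorphism $f$ which extends all $f_t$ and sends $b$ to $b'$. Then $b\in f^{-1}P_s=M'_s$.
\end{proof}

\section{Uniqueness of Limit Models}\label{uniqueness}

\subsection{The superstable and strictly stable cases}

We now combine insertion and absorption in one array. Insertion will make its union a limit model in the direction of the towers, and absorption in the direction of the chain.

\begin{proposition}\label{both}
Suppose that $\K$ is $\mu$-stable, that invariant types are continuous, and that $\theta_1,\theta_2$ are local. Over every model $M$ there is a model which is both a $(\mu,\theta_1)$-limit and a $(\mu,\theta_2)$-limit.
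\end{proposition}

\begin{proof}
Let $\gamma$ be the ordinal product $\mu\cdot\theta_1$. Build a full array over $M$ as after Definition~\ref{array}, with one change. When the task $(i,\alpha,\q)$ is treated at step $\beta$, apply Lemma~\ref{insertion} and then Lemma~\ref{absorption} with $s=i$. Thus $T^{\beta+1}$ contains a witness for the task, and $U^{\beta+1}$ realizes $\q|U^\alpha$.

Let $\alpha<\mu^+$. As $T^{\alpha+1}$ is roomy, $(M_i^{\alpha+1})_{i<\gamma}$ is a universal chain with top $U^{\alpha+1}$, and $\cf(\gamma)=\theta_1$. By Lemma~\ref{density}, the types $\q|U^{\alpha+1}$ coming from tasks of stage $\alpha+1$ are dense in $S(U^{\alpha+1})$. All these tasks are treated before some $\beta<\mu^+$, and then $U^\beta$ realizes a dense subset of $S(U^\alpha)$. Repeating this $\mu$ times and applying Lemma~\ref{criterion}, we find $\beta<\mu^+$ with $U^\alpha\univ U^\beta$.

We may therefore choose a strictly increasing sequence $(\alpha_j)_{j<\theta_2}$, with $\alpha_0=0$, such that $U^{\alpha_j}\univ U^{\alpha_{j+1}}$ and all tasks of stages up to $\alpha_j$ are treated before $\alpha_{j+1}$. Let $\delta$ be its supremum. Then $U^\delta$ is a $(\mu,\theta_2)$-limit over $U^0=M$.

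Fix $i<\gamma$. The row $(M_i^\alpha)_{\alpha<\delta}$ is a universal chain with top $M_i^\delta$, and $\cf(\delta)=\theta_2$. By Lemma~\ref{density}, the types $\q|M_i^\delta$ coming from tasks $(i,\alpha,\q)$ with $\alpha<\delta$ are dense in $S(M_i^\delta)$. Each of these tasks has a witness in $M_{i+1}^\delta$, which realizes $\q|M_i^\delta$ by~\eqref{witness}. Lemma~\ref{criterion} now gives $M^\delta_{\mu\cdot\xi}\univ M^\delta_{\mu\cdot(\xi+1)}$ for all $\xi<\theta_1$. So $U^\delta$ is a $(\mu,\theta_1)$-limit over $M_0^\delta$, hence over $M$.
\end{proof}

\begin{theorem}[Main theorem]\label{main}
Let $\K$ be a $\mu$-stable MAEC satisfying Assumptions~\ref{monster} and~\ref{ctp}. For $\ell=1,2$ let $N_\ell$ be a $(\mu,\delta_\ell)$-limit over $M$. Then $N_1$ and $N_2$ are isomorphic over $M$ in each of the following cases.
\begin{enumerate}
\item $\K$ is $\mu$-superstable.
\item Invariant types are continuous, and $\cf(\delta_1)$ and $\cf(\delta_2)$ are local.
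\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{continuity}, (1) is a special case of (2). In case (2), apply Proposition~\ref{both} with $\theta_\ell=\cf(\delta_\ell)$. By Fact~\ref{baf}, both $N_1$ and $N_2$ are isomorphic over $M$ to the resulting model.
\end{proof}

By Remark~\ref{compare}, case (1) contains the main theorem of~\cite{ViZa} with categoricity deleted. By Lemma~\ref{continuity}, case (2) contains~\cite[Theorem 1.2]{BoVa} with symmetry deleted.

\subsection{The categorical case}

In this subsection $\K$ has AP, JEP and arbitrarily large models, and is categorical in some density character $\lambda>\mu$. We take $\dc(\mon)>\lambda$. We need Ehrenfeucht--Mostowski models in the following form; see~\cite{HiHy,Bo,LiRo}.

\begin{fact}\label{em}
There are a set of at most $\LS(\K)$ terms and, for each nonempty linear order $J$, a structure $\EM(J)\in\K$ with the following properties. The values $\tau(\bar s)$ of the terms at finite increasing tuples from $J$ are dense in $\EM(J)$. If $|J|\ge\LS(\K)$, then $\dc(\EM(J))=|J|$. Every order embedding $u:J\to J'$ induces a $\K$-embedding $\EM(J)\to\EM(J')$ by $\tau(\bar s)\mapsto\tau(u\bar s)$.
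\end{fact}

We recall the construction. In a large member of $\K$, take a well ordered, uniformly separated set of size $\beth_{(2^{\LS(\K)})^+}$. To its nonempty finite subsets $s$ assign $\lek$-substructures $N_s\supseteq s$ of density character at most $\LS(\K)$, increasing with $s$, each with an enumerated dense subset containing $s$. Colour $s$ by the isomorphism type of the enumerated system $(N_t)_{t\subseteq s}$. There are at most $2^{\LS(\K)}$ colours. Morley's argument with the Erd\H{o}s--Rado theorem gives colours $c_k$ such that, for each $n$, some $n$-element set has all its $k$-element subsets of colour $c_k$, for $1\le k\le n$. This defines $\EM$ on finite orders, and completed directed unions define it in general.

Pressing down inside $\EM(\lambda)$, as in the next lemma, is an idea from~\cite{ShVi,BGVV}.

\begin{lemma}\label{converge}
Let $(N_\alpha)_{\alpha<\mu^+}$ be a weakly increasing continuous chain of models. Let $S\subseteq\mu^+$ be stationary, let $a_\delta\in\mon$ for $\delta\in S$, and let $\E>0$. There is a stationary $S'\subseteq S$ such that $d_{N_\delta}(a_\delta,a_\zeta)<\E$ for all $\delta<\zeta$ in $S'$.
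\end{lemma}

\begin{proof}
All the data lie in a $\lek$-substructure of $\mon$ of density character $\lambda$. By categoricity we may identify it with $\EM(\lambda)$. Choose $\tau_\delta(\bar s_\delta)$ at distance less than $\E/2$ from $a_\delta$. Choose an increasing continuous chain of sets $J_\alpha\subseteq\lambda$ of size $\mu$ with $N_\alpha\subseteq\EM(J_\alpha)$.

For limit $\delta\in S$, record the term $\tau_\delta$. For each entry $s$ of $\bar s_\delta$, record also the least $m\in J_\delta$ with $m\ge s$ (or that there is none), and whether $m=s$. The finitely many recorded ordinals lie in some $J_\alpha$ with $\alpha<\delta$. By Fodor's lemma the record is constant on a stationary set $S'$.

Let $\delta<\zeta$ be in $S'$. The recorded ordinals lie in $J_\delta\subseteq J_\zeta$, so $\bar s_\delta$ and $\bar s_\zeta$ have the same order type over $J_\delta$. By Fact~\ref{em}, the elements $\tau_\delta(\bar s_\delta)$ and $\tau_\zeta(\bar s_\zeta)$ have the same type over $\EM(J_\delta)$. The claim follows.
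\end{proof}

\begin{theorem}\label{categorical}
Let $\K$ be an MAEC with AP, JEP, CTP and arbitrarily large models, categorical in some $\lambda>\mu\ge\LS(\K)$. Then $\K$ is $\mu$-superstable. Consequently any two limit models of density character $\mu$ over a model $M$ are isomorphic over $M$.
\end{theorem}

\begin{proof}
If $\dc(S(M))>\mu$, then for some $\E>0$ there are $\mu^+$ types over $M$ at mutual distance at least $\E$. This contradicts Lemma~\ref{converge} for the constant chain. So $\K$ is $\mu$-stable.

Suppose that a regular $\theta\le\mu$ is not local. Then, for some $\E>0$, some type over the top of a universal chain of cofinality $\theta$ $3\E$-splits over every term of that chain. Let $(N_\alpha)_{\alpha<\mu^+}$ be a continuous chain of models with $N_\alpha\univ N_{\alpha+1}$. For each $\delta<\mu^+$ of cofinality $\theta$, Fact~\ref{baf} gives $a_\delta$ such that $\tp(a_\delta/N_\delta)$ $3\E$-splits over every $N_\alpha$, $\alpha<\delta$. Take $S'$ from Lemma~\ref{converge} and a strictly increasing sequence $(\delta_\xi)_{\xi\le\mu}$ in $S'$. Put $P_\xi=N_{\delta_\xi}$ and $b=a_{\delta_\mu}$. For $\xi<\mu$ we have $d_{P_{\xi+1}}(b,a_{\delta_{\xi+1}})<\E$, so $\tp(b/P_{\xi+1})$ $\E$-splits over $P_\xi$. Thus there are $h_\xi\in\Aut(\mon/P_\xi)$ and a model $Q_\xi$ with
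\[
Q_\xi\cup h_\xi^{-1}Q_\xi\subseteq P_{\xi+1}\qquad\text{and}\qquad d_{Q_\xi}(b,h_\xi b)\ge\E.
\]

We finish with the tree argument of~\cite[3.3]{Sh394}. Let $\kappa$ be least with $2^\kappa>\mu$, so that $\kappa\le\mu$ and $2^{<\kappa}\le\mu$. For binary sequences $\eta$ of length at most $\kappa$ we define automorphisms $g_\eta$, so that $g_\eta$ agrees with $g_{\eta\restriction\xi}$ on $P_\xi$ for all $\xi$ up to the length of $\eta$. Start with the identity. For $\rho$ of length $\xi$, put $g_{\rho0}=g_\rho$ and $g_{\rho1}=g_\rho h_\xi$. At limit lengths, extend the union of the prescribed embeddings.

Let $N$ be a model containing $g_\rho Q_\xi$ for all $\xi<\kappa$ and all $\rho$ of length $\xi$. Suppose that $\eta,\nu\in2^\kappa$ extend $\rho0$ and $\rho1$ respectively, where $\rho$ has length $\xi$. On $P_{\xi+1}$ the map $g_\eta$ agrees with $g_\rho$, and $g_\nu$ agrees with $g_\rho h_\xi$. Therefore
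\[
d_N(g_\eta b,g_\nu b)\ge d_{g_\rho Q_\xi}(g_\eta b,g_\nu b)=d_{g_\rho Q_\xi}(g_\rho b,g_\rho h_\xi b)\ge\E.
\]
This gives $2^\kappa>\mu$ types over $N$ at mutual distance at least $\E$, contrary to stability. So $\K$ is $\mu$-superstable, and Theorem~\ref{main} applies.
\end{proof}

\section{Two examples: why continuity is needed}\label{examples}

Local character cannot be omitted from Theorem~\ref{main}, even for first order theories; see~\cite{GrVaVi,BeMa}. We show here that the two continuity hypotheses cannot be omitted either. Both examples come from one linear order, a variant of the familiar lexicographic orders on finite sequences of ordinals.

\subsection{A homogeneous long order}

Fix an uncountable regular $\theta\le\mu$, and let $\pi$ be the ordinal $\mu\cdot\theta$. Then $\cf(\pi)=\theta$, and $\alpha+\pi=\pi$ for $\alpha<\pi$. We count $0$ as a non-limit ordinal. Let $L_\beta$ be the lexicographically ordered set of sequences $(\alpha_0,\dots,\alpha_n)$, $n<\omega$, such that $\alpha_0<\beta$, the other entries are at most $\pi$, the last entry has cofinality $\theta$, and the earlier entries are non-limits. Put $P=L_{\pi+1}$ and $\LL=L_{\mu^+}$.

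We have $L_\beta=\sum_{\alpha<\beta}Q_\alpha$, where $Q_\alpha$ is a copy of $P$ if $\alpha$ is a non-limit, a point if $\cf(\alpha)=\theta$, and empty otherwise. If $\alpha$ is a non-limit, then $Q_{\alpha+\xi}\cong Q_\xi$ for all $\xi$. The order $\LL$ has cofinality $\mu^+$, and its proper initial segments have size at most $\mu$.

\begin{lemma}\label{long}
\begin{enumerate}
\item For every $x\in\LL$ we have $(-\infty,x]\cong P$.
\item Let $A$ be a nonempty proper initial segment of $\LL$. Then $\LL\setminus A\cong1+\LL$ if $\cf(A)=\theta$, and $\LL\setminus A\cong\LL$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We claim that $L_{\beta+1}\cong P$ whenever $\beta<\mu^+$ and $Q_\beta\neq\emptyset$. For non-limit $\beta<\pi$ we have $L_{\beta+1}=L_\beta+P\cong L_{\beta+\pi+1}=P$. For the remaining cases we use induction. Write $\beta=\delta+n$ with $\delta$ a limit, and let $\kappa=\cf(\delta)$. Take a strictly increasing continuous sequence $(\delta_\xi)_{\xi\le\kappa}$ from $0$ to $\delta$ in which each $\delta_{\xi+1}$ is a successor. By induction, each block $\sum_{\delta_\xi<\alpha\le\delta_{\xi+1}}Q_\alpha$ is a copy of $P$. Hence $L_{\delta+1}\cong L_{\kappa+1}$. If $n>0$, then $L_{\beta+1}\cong L_{\kappa+n+1}\cong P$, because $\kappa+n<\pi$. If $n=0$, then $\kappa=\theta$, and the same grouping applied to $\pi$ shows that $L_{\theta+1}\cong P$. This proves the claim.

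For $x=(\alpha_0,\dots,\alpha_n)$ we have $(-\infty,x]\cong L_{\alpha_0}+\dots+L_{\alpha_{n-1}}+L_{\alpha_n+1}$. Apply the claim repeatedly, from right to left.

(2) The part of $\LL$ after any summand is a copy of $\LL$, and the part of $P$ after any summand but the last is a copy of $P$. In particular $P+\LL\cong\LL$. Sorting the elements of $P$ by their number of initial zeros, we also see that $P\cong\cdots+P+P+P$.

If the cut determined by $A$ divides a summand of $\LL$, that summand is a copy of $P$. Pass to it and repeat. The first such step leaves a copy of $\LL$ on the right, and each later step leaves a copy of $P$.

Suppose the descent never stops. The nested summands have empty intersection, since the points of $\LL$ are finite sequences. So $\cf(A)=\omega\neq\theta$, and $\LL\setminus A\cong\cdots+P+P+\LL\cong\LL$.

Otherwise, in the last order reached, the trace of $A$ is $L_\beta$ for a least $\beta>0$. If $\beta$ is a successor, then $A$ has a last element, and $\LL\setminus A$ consists of finitely many copies of $P$ followed by $\LL$. If $\beta$ is a limit, then $\cf(A)=\cf(\beta)$, and $\LL\setminus A$ has the same form preceded by $Q_\beta$.
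\end{proof}

It follows that every isomorphism between nonempty initial segments of $\LL$ extends to an automorphism. By (1), $\Aut(\LL)$ is then transitive, and by (2) and induction it is transitive on increasing $n$-tuples. Also, $\LL$ is dense and has no endpoints.

\subsection{Local character at all cofinalities but one}

\begin{proposition}\label{ex1}
For every uncountable regular $\theta\le\mu$ there is a $\mu$-stable AEC with AP, JEP, arbitrarily large models and $\LS(\K)=\mu$, in which every infinite regular $\kappa\le\mu$ other than $\theta$ is local, but limit models whose lengths have different cofinalities are never isomorphic.
\end{proposition}

\begin{proof}
Let $\K$ consist of the two-sorted structures $(A,X)$, where $A$ is isomorphic to a nonempty initial segment of $\LL$ and $X$ is a pure set. Let $\lek$ be end extension in the first sort and inclusion in the second. Since isomorphisms between initial segments extend to automorphisms, the first sorts of any chain can be mapped coherently onto initial segments of $\LL$. So $\K$ is closed under unions of chains, and the other AEC axioms are immediate. For large $X$, the structure $(\LL,X)$ is a monster model.

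Let $(A,X)$ be a model of size $\mu$. Call a point of $\LL\setminus A$ \emph{far} from the model if it is not the least point of $\LL\setminus A$. By Lemma~\ref{long} all far points have the same type over the model. So there are at most three non-realized types, and $\K$ is $\mu$-stable. A universal extension properly extends $A$. Hence the first sort of a $(\mu,\delta)$-limit has cofinality $\cf(\delta)$, which proves the last assertion.

Let $(M_i)_{i<\delta}$ be a universal chain with $\cf(\delta)\ne\theta$, and let $a\in\mon$. If $a\in M_i$, its type does not split over $M_i$. If $a$ is a new element of the pure set, its type does not split over $M_0$. In the remaining case $a$ is far from $M_\delta$, by Lemma~\ref{long}. If an automorphism $h$ maps $N_1\subseteq M_\delta$ onto $N_2\subseteq M_\delta$, then $a$ and $ha$ are both far from $N_2$. So again $\tp(a/M_\delta)$ does not split over $M_0$.
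\end{proof}

For $\mu\ge\aleph_2$ and $\theta=\aleph_1$, the cardinals $\aleph_0$ and $\aleph_2$ are local and give non-isomorphic limits. Thus continuity of invariant types is needed in Theorem~\ref{main}(2).

\subsection{Superstability without continuity of types}

Definition~\ref{ss} makes sense when the distance between types is only a pseudometric.

\begin{proposition}\label{ex2}
For every uncountable $\mu$ there is a $\mu$-superstable MAEC, without CTP, which has AP, JEP, arbitrarily large models and $\LS(\K)\le\mu$, and in which limit models whose lengths have different cofinalities are never isomorphic.
\end{proposition}

\begin{proof}
Take $\theta=\aleph_1$, and let $Z$ be the Dedekind completion of $\LL$, without endpoints. By Lemma~\ref{long}, the points of $\LL$ above any $z\in Z$ form a copy of $\LL$. So every isomorphism $(-\infty,z)\to(-\infty,w)$ extends to an automorphism of $Z$. Moreover, the automorphisms fixing $(-\infty,z]$ pointwise are transitive on increasing $n$-tuples from $\LL$ above $z$.

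Let $F=F_\infty$ be the set of continuous non-increasing functions $Z\to[0,1]$ which have a zero. Equip it with the supremum metric, the operation $\max$, and the doubling operation $f\mapsto\min(1,2f)$. It is complete, since countable subsets of $Z$ are bounded above. Put $F_z=\{f\in F:f(z)=0\}$. These closed substructures increase strictly with $z$, by Urysohn's construction, and $d(f,F_z)=f(z)$.

\emph{Recovering the order.} Call a closed subset of $F$ an \emph{ideal} if it has a nonzero element and is closed downwards and under doubling. The ideals are exactly the $F_z$ with $z\in Z\cup\{\infty\}$. To see this, given an ideal $H$, let $z$ be the supremum of the points where some member of $H$ is positive. Then $H\subseteq F_z$. If $g\in F_z$ and $\E>0$, the function $\max(g-\E,0)$ vanishes at some $w<z$. A member of $H$ which is positive at $w$ dominates this function after enough doublings. Hence $g\in H$. Since $f(v)=d(f,F_v)$, it follows that every isomorphism $F_z\to F_w$ is induced by an order isomorphism $(-\infty,z)\to(-\infty,w)$. It therefore extends to an automorphism of $F$.

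\emph{Approximation.} Given $f\in F$ and $n\ge1$, mark a point of $\LL$ at which $f$ takes a value in $(k/n,(k+1)/n)$, for each $k$ for which there is one. As $Z$ is connected and the functions are monotone, two functions with the same marks are within $2/n$ of each other. Thus $\dc(F_z)\le\mu$ for $z\in Z$. Next suppose that $f$ and $g$ agree on $(-\infty,z]$. Their restrictions to $(z,\infty)$ have the same supremum, and so have marks for the same values of $k$. An automorphism fixing $(-\infty,z]$ moves one set of marks to the other. Hence $d_{F_z}(f,g)=0$. For arbitrary $f,g\in F$ we deduce
\begin{equation}\label{supbound}
d_{F_z}(f,g)\le\eta:=\sup_{v\le z}|f(v)-g(v)|,
\end{equation}
because the pointwise median of $f-\eta$, $g$ and $f+\eta$ belongs to $F$, is within $\eta$ of $f$, and agrees with $g$ up to $z$.

\emph{The class.} Let $\K$ consist of the pairs $(H,X)$, where $H$ is isomorphic to an ideal of $F$ and $X$ is a discrete pure set. Put $(H,X)\lek(H',X')$ if $H$ is an ideal of $H'$ and $X\subseteq X'$. The closure of the union of a chain of ideals is an ideal. As in Proposition~\ref{ex1}, it follows that $\K$ is an MAEC with $\LS(\K)\le\mu$ and with monster model $(F,X)$ for large $X$. If $z<w$, every member of $F$ agrees up to $z$ with a member of $F_w$. So $\K$ is $\mu$-stable by~\eqref{supbound}, and limit models exist by Lemma~\ref{criterion}.

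In a universal chain $(M_i)_{i<\delta}$ the first sorts are $F_{z_i}$, with $z_i$ strictly increasing to some $z\in Z$. The top has first sort $F_z$, from which we recover $(-\infty,z)$ and hence $\cf(\delta)$. This proves the non-isomorphism assertion.

It remains to check local character, which is clear in the second sort. Given $f\in F$ and $\E>0$, choose $i$ with $f(z_i)-f(z)<\E$. Suppose that $h\in\Aut(\mon/M_i)$ maps $F_{w_1}$ onto $F_{w_2}$, where $w_1,w_2\in[z_i,z]$. Then $f$ and $hf$ agree up to $z_i$, and on $[z_i,w_2]$ both take values in $[f(z),f(z_i)]$. By~\eqref{supbound}, $\tp(f/M_\delta)$ does not $\E$-split over $M_i$. So $\K$ is $\mu$-superstable, and by Theorem~\ref{main} CTP must fail.
\end{proof}

\end{document}
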